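\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem*{thme}{Theorem~E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dl}{Dl}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\reg}{Reg}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\rs}{\restriction}
\newcommand{\s}{\subseteq}
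\newcommand{\br}{\blacktriangleright}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\conc}{{}^\frown}

\title[Universality modulo nonstationary]{The exact hypothesis for universality of inclusion modulo nonstationary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fernandes, Moreno and Rinot showed that, under $\gch$, one can force every analytic quasi-order over $\kappa^\kappa$ to be Lipschitz reducible to $(\kappa^\kappa,\le^S)$ for every stationary $S\s\kappa$. We find the exact hypothesis for this result.

\medskip

\textbf{Theorem.} For a regular uncountable cardinal $\kappa$, a cofinality-preserving extension of this kind exists iff $\kappa^{<\kappa}=\kappa$. It may be chosen to preserve the continuum function.

\medskip

We also prove that $\diamondsuit_S$ is equivalent to universality modulo some analytic normal ideal concentrating on $S$, and that the stronger diamond principle of Fernandes, Moreno and Rinot is not necessary for universality. Finally, we answer in the negative a question of Motto Ros on weakly compact cardinals and a question of Friedman, Hyttinen and Kulikov on equivalence modulo nonstationary.
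\end{abstract}

\maketitle

\section{Introduction}

The richness of a quasi-order may be measured by the quasi-orders that reduce to it. This paper concerns the quasi-orders that compare functions modulo an ideal over a regular uncountable cardinal $\kappa$.

\begin{defn}
For an ideal $I$ over $\kappa$ and $x,y\in\kappa^\kappa$, let
$$x\le^I y\text{ iff }\{\alpha<\kappa\mid x(\alpha)>y(\alpha)\}\in I,$$
and let $\s^I$ be the restriction of $\le^I$ to $2^\kappa$. When $I$ consists of the sets whose intersection with a given $S\s\kappa$ is nonstationary, we write $\le^S$ and $\s^S$. For $2\le\theta\le\kappa$, the equivalence relation that $\le^S$ induces over $\theta^\kappa$ is denoted by $=^\theta_S$.
\end{defn}

The spaces $\theta^\kappa$ carry the topology generated by the sets $[t]:=\{x\mid t\s x\}$ for $t\in\theta^{<\kappa}$. A set is \emph{analytic} iff it is the projection of a closed set, so analytic binary relations have the form $\pr[T]$ for a tree $T$ of triples. A set is \emph{meager} iff it is a union of $\kappa$ many nowhere dense sets. A map is \emph{Baire measurable} iff the preimage of each open set is open modulo a meager set. All $\kappa$-Borel maps are Baire measurable.

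\begin{defn}
A map $f$ \emph{reduces} a relation $Q$ to a relation $R$ iff $x\mathrel Qy\Leftrightarrow f(x)\mathrel Rf(y)$ for all $x,y$. It is \emph{$1$-Lipschitz} iff, for all $\alpha$, $f(x)\rs\alpha$ depends only on $x\rs\alpha$. It is \emph{local} iff even $f(x)(\alpha)$ depends only on $x\rs\alpha$.

A set $S\s\kappa$ is \emph{universal} iff every analytic quasi-order over $\kappa^\kappa$ has a $1$-Lipschitz reduction to $\s^S$.
\end{defn}

Hyttinen, Kulikov and Moreno \cite{HKM} proved that $\s^\kappa$ is a complete analytic quasi-order if $V=L$ or if $\kappa$ is weakly ineffable. Fernandes, Moreno and Rinot \cite{FMR} isolated a diamond principle $\dl^*_S(\Pi^1_2)$ which implies that $S$ is universal. Using local club condensation, they obtained from $\gch$ a cofinality-preserving extension in which every stationary subset of $\kappa$ is universal. They later used a forcing of Sakai to get the principle from $\kappa^{<\kappa}=\kappa$, for the stationary sets of the ground model (\cite[\S4]{Fake}; see also \cite{Mor}). Our main result handles all stationary sets of the extension, and shows that the hypothesis cannot be weakened further.

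\begin{thma}
For a regular uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa^{<\kappa}=\kappa$;
\item there is a $\kappa^+$-cc forcing extension with no new sequences of length $<\kappa$, and with the same cofinalities and continuum function, in which every stationary subset of $\kappa$ is universal;
\item in some cofinality-preserving extension there is a stationary $S\s\kappa$ such that every analytic quasi-order over $\kappa^\kappa$ reduces to $\le^S$ by some map, definable or not.
\end{enumerate}
\end{thma}

The implication $(3)\Rightarrow(1)$ comes from a $\zfc$ theorem. If the ideal is allowed to vary, universality is exactly Jensen's diamond.

\begin{thmb}
For a stationary $S\s\kappa$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\diamondsuit_S$;
\item there is an analytic normal ideal $I$ with $\kappa\setminus S\in I$ such that every analytic quasi-order over $\kappa^\kappa$ has a $1$-Lipschitz reduction to $\s^I$;
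\item there is a normal ideal $I$ with $\kappa\setminus S\in I$ such that every analytic quasi-order over $\kappa^\kappa$ reduces to $\le^I$ by some map.
\end{enumerate}
\end{thmb}

It is natural to ask whether, for the nonstationary ideal itself, the exact principle is $\dl^*_S(\Pi^1_2)$. Our forcing does not go through this principle, and it gives a negative answer.

\begin{thmc}
It is consistent with $\gch$ that every stationary $S\s\omega_1$ is universal, while $\diamondsuit^*_S$, and hence $\dl^*_S(\Pi^1_2)$, fails for every stationary $S\s\omega_1$.
\end{thmc}

Next, the weakest of the usual notions of completeness turns out to imply the strongest. This is reminiscent of Kechris' theorem \cite{Kec} that Borel-complete sets of reals are Wadge-complete.

\begin{thmd}
A set $S\s\kappa$ is universal iff every analytic quasi-order over $\kappa^\kappa$ has a Baire measurable reduction to $\le^S$. Moreover, the non-universal subsets of $\kappa$ form a normal, possibly improper, ideal.
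\end{thmd}

Motto Ros \cite[Question~11.4]{MR} asked whether $\s^\kappa$ is complete for every weakly compact $\kappa$. Friedman, Hyttinen and Kulikov \cite[Question~15]{FHK15} asked whether $=^\kappa_{E_\mu}$ is Borel reducible to $=^2_{E_\mu}$, where $\mu<\kappa$ is regular and $E_\mu:=\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$. These are Questions 3.50 and 3.46 of \cite{KLLS}. Consistent positive answers to both were given in \cite{HKM}. We show that neither is a theorem.

\begin{thme}
\begin{enumerate}[(1)]
\item If $\gch$ holds and $\kappa$ is strongly unfoldable, then in some forcing extension $\kappa$ remains strongly unfoldable, hence weakly compact, and no $\le^S$ is complete for analytic quasi-orders, even with respect to Baire measurable reductions.
\item Suppose $\kappa^{<\kappa}=\kappa$, $\mu<\kappa$ is regular, and $\nu^{<\mu}<\kappa$ for all $\nu<\kappa$ (e.g., $\mu=\omega$). After forcing with $\add(\kappa,\kappa^+)$, for no $\theta\in[3,\kappa]$ is there a Baire measurable reduction of $=^\theta_{E_\mu}$ to $=^2_{E_\mu}$.
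\end{enumerate}
\end{thme}

Theorem~B is proved in Section~2, Theorems A and C in Section~3, Theorem~D in Section~4, and Theorem~E in Section~5.

\begin{convention}
Normal ideals contain all nonstationary sets, and are proper unless stated otherwise. When $\kappa^{<\kappa}=\kappa$, we use the following standard facts (see \cite{FHK}). The analytic sets are those that are $\Sigma_1$-definable over $H_{\kappa^+}$ with parameters. They are closed under projections and under unions of length $\kappa$, and there is a universal analytic set. An intersection of $\kappa$ many dense open sets is dense. A Baire measurable map is continuous on some such intersection.
\end{convention}

\section{Diamond and universality modulo a normal ideal}

\begin{fact}[Kunen; the proof of {\cite[Theorem~II.7.14]{Kun}} applies to all $\kappa$ and $S$]\label{kunen}
Suppose that $\langle\mathcal A_\alpha\mid\alpha\in S\rangle$ satisfies $|\mathcal A_\alpha|\le|\alpha|$ for all infinite $\alpha\in S$, and that for every $Z\s\kappa$ there are stationarily many $\alpha\in S$ with $Z\cap\alpha\in\mathcal A_\alpha$. Then $\diamondsuit_S$ holds.
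\end{fact}

A single partial order suffices to produce diamond.

\begin{defn}
The partial order $Q_\diamond$ has elements $a_Z,c_Z$ for $Z\s\kappa$ and $b_\gamma$ for $\gamma<\kappa$. Its strict relations are
$$a_Z<b_\gamma\text{ iff }\gamma\in Z,\qquad b_\gamma<c_Z\text{ iff }\gamma\notin Z,\qquad a_Z<c_{Z'}\text{ iff }Z\nsubseteq Z'.$$
\end{defn}

For $x\in\kappa^\kappa$, put $Z:=\{\gamma\mid x(1+\gamma)\neq0\}$. Let $x$ represent $a_Z$, $b_{x(1)}$ or $c_Z$ according to whether $x(0)$ is $0$, $1$ or larger. The induced strict order over $\kappa^\kappa$ is open, so its union with the diagonal is an analytic quasi-order, regardless of cardinal arithmetic. Choosing representatives reduces $Q_\diamond$ to it.

\begin{lemma}\label{necessity}
Suppose that $I$ is a normal ideal, $\kappa\setminus S\in I$, and some map $f$ reduces $Q_\diamond$ to $\le^I$. Then $\diamondsuit_S$ holds. In particular, $\kappa^{<\kappa}=\kappa$.
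\end{lemma}
\begin{proof}
For $\alpha\in S$, let
$$\mathcal A_\alpha:=\{\{\gamma<\alpha\mid f(b_\gamma)(\alpha)>\tau\}\mid\tau<\kappa\}.$$
A nonempty member of $\mathcal A_\alpha$ is determined by any of its elements $\gamma$ for which $f(b_\gamma)(\alpha)$ is least. So $|\mathcal A_\alpha|\le|\alpha|$ for infinite $\alpha$.

Let $Z\s\kappa$. As $a_Z\not\le c_Z$, the set of $\alpha\in S$ with $f(a_Z)(\alpha)>f(c_Z)(\alpha)$ is not in $I$. By normality, all $\alpha$ outside of a set in $I$ satisfy, for every $\gamma<\alpha$:
\begin{itemize}
\item if $\gamma\in Z$, then $f(a_Z)(\alpha)\le f(b_\gamma)(\alpha)$;
\item if $\gamma\notin Z$, then $f(b_\gamma)(\alpha)\le f(c_Z)(\alpha)$.
\end{itemize}
So stationarily many $\alpha\in S$ have all of these properties. For each of them, $\tau:=f(c_Z)(\alpha)$ witnesses that $Z\cap\alpha\in\mathcal A_\alpha$. Now apply Fact~\ref{kunen}.
\end{proof}

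The converse rests on the fact that one diamond sequence can guess many sets jointly modulo a normal filter, an idea studied by Habi\v c \cite{Hab}.

\begin{lemma}\label{ideal}
Suppose $\diamondsuit_S$ holds. There is a local map $f:\kappa^\kappa\to2^\kappa$ such that every quasi-order $Q\neq\kappa^\kappa\times\kappa^\kappa$ over $\kappa^\kappa$ is reduced by $f$ to $\s^I$ for some normal ideal $I$ with $\kappa\setminus S\in I$. If $Q$ is analytic, then so is $I$.
\end{lemma}
\begin{proof}
By the usual coding, fix $\langle D_\alpha\mid\alpha\in S\rangle$ such that, for every sequence $\langle u_i\mid i<\kappa\rangle$ in $\kappa^\kappa$, stationarily many $\alpha\in S$ satisfy $D_\alpha=\{u_i\rs\alpha\mid i<\alpha\}$. Let $f(x)(\alpha):=1$ iff $\alpha\in S$ and $x\rs\alpha\in D_\alpha$.

Given $Q$, put $A\s\kappa$ in $I$ iff there are a club $C$ and pairs $(x_i,y_i)\in Q$, for $i<\kappa$, such that
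$$\forall\alpha\in A\cap S\cap C\ \exists i<\alpha\ \ f(x_i)(\alpha)>f(y_i)(\alpha).$$
Then $I$ is an ideal containing $\kappa\setminus S$ and all nonstationary sets. Merging witnesses with a pairing function shows that it is closed under diagonal unions. If $Q$ is analytic, the definition is $\Sigma_1$ over $H_{\kappa^+}$. Clearly, $x\mathrel Qy$ implies $f(x)\s^If(y)$.

Suppose $(x,y)\notin Q$, and let $C$ and $\langle(x_i,y_i)\mid i<\kappa\rangle$ be a candidate witness. Let $\langle u_i\mid i<\kappa\rangle$ list, possibly with repetitions, those $z\in\{x,y\}\cup\{x_i,y_i\mid i<\kappa\}$ for which $x\mathrel Qz$. For club many $\alpha$, every $z\in\{x,y\}\cup\{x_i,y_i\mid i<\alpha\}$ satisfies
$$x\mathrel Qz\iff z\rs\alpha\in\{u_i\rs\alpha\mid i<\alpha\}.$$
Pick such an $\alpha\in S\cap C$ with $D_\alpha=\{u_i\rs\alpha\mid i<\alpha\}$. Then $f(x)(\alpha)=1$ and $f(y)(\alpha)=0$. By transitivity of $Q$, also $f(x_i)(\alpha)\le f(y_i)(\alpha)$ for all $i<\alpha$. Thus $f(x)\not\s^If(y)$. In particular, $I$ is proper.
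\end{proof}

\begin{proof}[Proof of Theorem~B]
$(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ follows from Lemma~\ref{necessity}.

For $(1)\Rightarrow(2)$, fix an analytic $R\s(\kappa^\kappa)^3$ whose sections $R_p$ exhaust the analytic binary relations. Identify $\kappa^\kappa\times\kappa^\kappa$ with $\kappa^\kappa$ coordinatewise. Let $(p,x)\mathrel{Q^*}(p',y)$ iff $p=p'$ and $(x,y)$ lies in the reflexive transitive closure of $R_p$. Then $Q^*$ is an analytic quasi-order. Every analytic quasi-order is of the form $R_p$, and reduces to $Q^*$ by the $1$-Lipschitz map $x\mapsto(p,x)$. Apply Lemma~\ref{ideal} to $Q^*$.
\end{proof}

\section{Forcing universality}

Throughout this section, $\kappa^{<\kappa}=\kappa$ and $\lambda$ is an infinite cardinal with $\lambda^\kappa=\lambda$. The plan is to add the reductions generically, and then to shoot the clubs that make them order-preserving. The use of flat conditions is a standard device for such iterations (cf.~\cite{MS}).

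Split $\lambda$ into two sets of size $\lambda$, the \emph{colouring stages} and the \emph{club stages}, with $0$ a colouring stage. We define posets $\PP_\xi$ by recursion on $\xi\le\lambda$, together with the following data.
\begin{itemize}
\item A colouring stage $\zeta$ comes with a $\PP_\zeta$-name $\dot T_\zeta$ for a tree of triples. It adds a function $F_\zeta:\kappa^{<\kappa}\to2$.
\item A club stage $\xi$ comes with a colouring stage $\rho(\xi)<\xi$ and $\PP_\xi$-names $\dot x_\xi,\dot y_\xi$ for elements of $\kappa^\kappa$. It is forced that $\dot x_\xi=\dot y_\xi$ or $(\dot x_\xi,\dot y_\xi)\in\pr[\dot T_{\rho(\xi)}]$.
\end{itemize}

\begin{defn}
A condition in $\PP_\xi$ is a function $p$ with $\dom(p)\in[\xi]^{<\kappa}$ such that, for all $\eta\in\dom(p)$, $p\rs\eta\in\PP_\eta$ and:
\begin{enumerate}[(1)]
\item if $\eta$ is a colouring stage, then $p(\eta)$ is a partial function from $\kappa^{<\kappa}$ to $2$ of size $<\kappa$;
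\item if $\eta$ is a club stage, then $p(\eta)$ is a closed bounded subset of $\kappa$, possibly empty, and for all $\alpha\in p(\eta)$,
$$p\rs\eta\Vdash\dot F_{\rho(\eta)}(\dot x_\eta\rs\alpha)\le\dot F_{\rho(\eta)}(\dot y_\eta\rs\alpha).$$
\end{enumerate}
Here $\dot F_\zeta$ names the union of the $\zeta$-th coordinates of the generic filter. We let $q\le p$ iff $\dom(q)\supseteq\dom(p)$, $q(\eta)\supseteq p(\eta)$ at colouring stages, and $q(\eta)$ end-extends $p(\eta)$ at club stages.
\end{defn}

An induction on coordinates shows that if $p\in\PP_\xi$, $\eta<\xi$, and $r\in\PP_\eta$ extends $p\rs\eta$, then $r\cup p\rs[\eta,\xi)\in\PP_\xi$. So $\PP_\eta$ is a complete suborder of $\PP_\xi$. Likewise, enlarging colouring coordinates of a condition yields a condition, and so does the union of two conditions that agree on their common domain. By the $\Delta$-system lemma, $\PP_\xi$ has the $\kappa^+$-cc. Also, $|\PP_\xi|\le\lambda$.

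\begin{defn}
A condition $p$ is \emph{$\delta$-flat} iff:
\begin{enumerate}[(1)]
\item $\dom(p(\zeta))\s\kappa^{\le\delta}$ for every colouring stage $\zeta\in\dom(p)$;
\item for every club stage $\eta\in\dom(p)$, we have $\rho(\eta)\in\dom(p)$, $\max(p(\eta))=\delta$, and $p\rs\eta$ decides $\dot x_\eta\rs\delta$ and $\dot y_\eta\rs\delta$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{flat}
Let $\xi\le\lambda$.
\begin{enumerate}[(1)]
\item Suppose $\langle p_i\mid i<\theta\rangle$ is a descending sequence in $\PP_\xi$ of limit length $\theta<\kappa$, where $p_i$ is $\delta_i$-flat and the $\delta_i$ strictly increase to $\delta$. Then it has a $\delta$-flat lower bound with domain $\bigcup_i\dom(p_i)$ that gives no node of length $\delta$ the colour $1$.
\item For all $p\in\PP_\xi$ and $\varepsilon<\kappa$, there are $\delta\in(\varepsilon,\kappa)$ and a $\delta$-flat $q\le p$.
\end{enumerate}
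Consequently, $\PP_\xi$ is $({<}\kappa)$-distributive.
\end{lemma}
\begin{proof}
(1) For a club stage $\eta\in\bigcup_i\dom(p_i)$, the values that the $p_i\rs\eta$ give to $\dot x_\eta\rs\delta_i$ and $\dot y_\eta\rs\delta_i$ cohere to sequences $s_\eta,t_\eta\in\kappa^\delta$. Let $q(\eta):=\bigcup_ip_i(\eta)\cup\{\delta\}$. For a colouring stage $\zeta$, let $q(\zeta)$ extend $\bigcup_ip_i(\zeta)$ by giving the colour $0$ to all $s_\eta,t_\eta$ with $\rho(\eta)=\zeta$. No $p_i$ has coloured these nodes. By induction on $\eta$, $q\rs\eta$ is a condition extending each $p_i\rs\eta$. Indeed, at a club stage $\eta$ it forces that $\dot x_\eta\rs\delta=s_\eta$ and $\dot y_\eta\rs\delta=t_\eta$, and that both have colour $0$.

(2) We use induction on $\xi$. Note that (1) and (2) together give distributivity. We may assume that $\dom(p)$ is cofinal in $\xi>0$.

$\br$ Suppose $\xi=\eta+1$ for a colouring stage $\eta$. Extend $p\rs\eta$ to a $\delta$-flat condition, with $\delta$ above $\varepsilon$ and above the lengths of the nodes in $\dom(p(\eta))$, and append $p(\eta)$.

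$\br$ Suppose $\xi=\eta+1$ for a club stage $\eta$. Below $p\rs\eta$, choose a descending sequence of $\delta_n$-flat conditions $q_n\in\PP_\eta$, for $n<\omega$. Arrange that the $\delta_n$ increase and lie above $\varepsilon$ and $p(\eta)$, that $\rho(\eta)\in\dom(q_0)$, and that $q_{n+1}$ decides $\dot x_\eta\rs\delta_n$ and $\dot y_\eta\rs\delta_n$. Let $q$ and $\delta$ be given by (1). Then $q$ decides $\dot x_\eta\rs\delta$ and $\dot y_\eta\rs\delta$. Give these two nodes the colour $0$ in $q(\rho(\eta))$, and append $p(\eta)\cup\{\delta\}$.

$\br$ Suppose $\xi$ is a limit, so that $\theta:=\cf(\xi)<\kappa$. Fix an increasing continuous sequence $\langle\xi_i\mid i\le\theta\rangle$ with $\xi_\theta=\xi$. Build a descending sequence of $\delta_i$-flat conditions $q_i\in\PP_{\xi_i}$ with $q_i\le p\rs\xi_i$ and with the $\delta_i>\varepsilon$ increasing. At successor steps, apply the induction hypothesis to $q_i\cup p\rs[\xi_i,\xi_{i+1})$. At limit steps, apply (1). Then $q_\theta$ is as required.
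\end{proof}

Put $\PP:=\PP_\lambda$. Let $G$ be generic for $\PP$, and write $G_\xi:=G\cap\PP_\xi$. By Lemma~\ref{flat}(2), each club stage $\xi$ adds a club $C_\xi$ such that
$$F_{\rho(\xi)}(x_\xi\rs\alpha)\le F_{\rho(\xi)}(y_\xi\rs\alpha)\text{ for all }\alpha\in C_\xi.$$
As $\cf(\lambda)>\kappa$, each subset of $\kappa$ appears in some $V[G_\xi]$ with $\xi<\lambda$. There are only $\lambda$ nice names for such sets. So the usual bookkeeping ensures that, in $V[G]$:
\begin{enumerate}[(B1)]
\item every tree of triples is $T_\zeta$ for cofinally many colouring stages $\zeta$;
\item for every colouring stage $\zeta$ and every $(x,y)\in\pr[T_\zeta]$, there is a club stage $\xi$ with $\rho(\xi)=\zeta$ and $(x_\xi,y_\xi)=(x,y)$.
\end{enumerate}
For (B2), list all $\zeta$ and all names for triples $(x,y,w)$ cofinally often. Let $(x_\xi,y_\xi)$ be $(x,y)$ if the listed triple is a branch of $T_\zeta$, and $(x,x)$ otherwise.

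\medskip

Fix a large regular $\chi$. Call $M\prec H_\chi$ \emph{suitable} iff $|M|<\kappa$, $\alpha_M:=M\cap\kappa$ is an ordinal, and the iteration, with all its data, is an element of $M$. Suppose $h\s\PP\cap M$ is an $M$-generic filter. For each name $\dot u\in M$ for an element of $\kappa^\kappa$, the filter $h$ decides all values $\dot u(\beta)$ with $\beta<\alpha_M$. This yields a function $\dot u^h:\alpha_M\to\alpha_M$. Let $K(h)$ be the set of all such functions.

\begin{lemma}\label{cap}
Work in $V$. Let $M$ be suitable, $\alpha:=\alpha_M$, $\zeta\in M\cap\lambda$, and let $h\s\PP\cap M$ be an $M$-generic filter. Let $r\in\PP_\zeta$ extend $p\rs\zeta$ for all $p\in h$. Suppose that, for each colouring stage $\sigma\in M$, we are given $w_\sigma:K(h)\to2$ such that:
\begin{enumerate}[(a)]
\item $w_{\rho(\xi)}(\dot x_\xi^h)\le w_{\rho(\xi)}(\dot y_\xi^h)$ for every club stage $\xi\in M\setminus\zeta$;
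\item $w_\sigma\cup r(\sigma)$ is a function whenever $\sigma<\zeta$.
\end{enumerate}
Then some $q\in\PP$ extends $r$ and all members of $h$, and satisfies $w_\sigma\s q(\sigma)$ for all colouring stages $\sigma\in M$. It forces $\dot u\rs\alpha=\dot u^h$ for every name $\dot u\in M$ for an element of $\kappa^\kappa$, and $\alpha\in\dot C$ for every name $\dot C\in M$ for a club.
\end{lemma}
\begin{proof}
Let $q\rs\zeta$ be obtained from $r$ by adding each $w_\sigma$ to $r(\sigma)$. For $\xi\in M\cap[\zeta,\lambda)$, let $q(\xi)$ be $\bigcup_{p\in h}p(\xi)\cup w_\xi$ at a colouring stage, and $\bigcup_{p\in h}p(\xi)\cup\{\alpha\}$ at a club stage. Conditions in $M$ colour only nodes of length $<\alpha$, so $q(\xi)$ is a function in the first case. In the second, $\bigcup_{p\in h}p(\xi)$ is a club in $\alpha$ by genericity.

By induction on $\xi\ge\zeta$, $q\rs\xi$ is a condition extending $p\rs\xi$ for all $p\in h$. Indeed, at a club stage $\xi\in M$, it forces that $\dot x_\xi\rs\alpha=\dot x_\xi^h$ and $\dot y_\xi\rs\alpha=\dot y_\xi^h$, so (a) allows $\alpha$ to be put in $q(\xi)$. The last assertion follows from the genericity of $h$.
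\end{proof}

\begin{lemma}\label{model}
In $V[G]$, let $S\s\kappa$ be stationary, $\zeta<\lambda$ and $e\in H_\chi^V$. There is a suitable $M\in V$ with $e,\zeta\in M$ and $\alpha_M\in S$ such that $g:=G\cap M$ is an $M$-generic filter. Moreover, $g\in V$, and some $r\in G_\zeta$ extends $p\rs\zeta$ for all $p\in g$.
\end{lemma}
\begin{proof}
In $V$, fix a continuous $\in$-chain $\langle M_i\mid i<\kappa\rangle$ of suitable models containing $e$ and $\zeta$. By the chain condition, every maximal antichain in $M_i$ is a subset of $\bigcup_jM_j$. So, for club many $\alpha$, $M_\alpha\cap\kappa=\alpha$ and $G\cap M_\alpha$ is $M_\alpha$-generic. Pick such an $\alpha\in S$. By distributivity, $g\in V$, and densely many $r\in\PP_\zeta$ either extend or are incompatible with each $p\rs\zeta$ for $p\in g$.
\end{proof}

In this situation, $M[G]\prec H_\chi[G]$ and $M[G]\cap\kappa=\alpha_M$. Hence $\alpha_M$ belongs to every club in $M[G]$, and $u\mapsto u\rs\alpha_M$ is a bijection from $M[G]\cap\kappa^\kappa$ onto $K(g)$.

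\begin{thm}\label{main}
In $V[G]$, every stationary subset of $\kappa$ is universal.
\end{thm}
\begin{proof}
Let $S$ be stationary and let $Q$ be an analytic quasi-order. By (B1), fix a colouring stage $\zeta$ with $Q=\pr[T_\zeta]$ and $S\in V[G_\zeta]$, and let $\dot S$ be a $\PP_\zeta$-name for $S$. Define a local map by $f(x)(\alpha):=F_\zeta(x\rs\alpha)$. By (B2), $x\mathrel Qy$ implies $f(x)\s^Sf(y)$.

Towards a contradiction, suppose that $(x,y)\notin Q$ and $f(x)\s^Sf(y)$. Fix names $\dot x,\dot y$ for $x,y$, a name $\dot C$ for a club, and $p\in G$ forcing that
$$\dot F_\zeta(\dot x\rs\beta)\le\dot F_\zeta(\dot y\rs\beta)\text{ for all }\beta\in\dot C\cap\dot S.$$
Take $M$, $g$ and $r$ from Lemma~\ref{model}, with $p$ and these names in $M$, and put $\alpha:=\alpha_M$. By extending $r$ within $G_\zeta$, we may assume that $r\Vdash\alpha\in\dot S$.

For a colouring stage $\sigma\in M$, define $w_\sigma:K(g)\to2$ as follows.
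\begin{itemize}
\item If $\sigma<\zeta$, let $w_\sigma:=F_\sigma\rs K(g)$.
\item If $\sigma=\zeta$, let $w_\sigma(u\rs\alpha):=1$ iff $x\mathrel Qu$, for $u\in M[G]\cap\kappa^\kappa$.
\item If $\sigma>\zeta$, let $w_\sigma$ be constantly $0$.
\end{itemize}
By distributivity, this family lies in $V$. Clause~(b) of Lemma~\ref{cap} holds because $r\in G_\zeta$. To verify Clause~(a), let $\xi\in M$ be a club stage.

$\br$ If $\rho(\xi)<\zeta$, the inequality holds because $\alpha\in C_\xi$.

$\br$ If $\rho(\xi)=\zeta$, it holds because $x_\xi\mathrel Qy_\xi$ and $Q$ is transitive.

$\br$ If $\rho(\xi)>\zeta$, it is trivial.

The condition $q\le p$ given by Lemma~\ref{cap} forces that $\alpha\in\dot C\cap\dot S$, that $\dot F_\zeta(\dot x\rs\alpha)=1$, and that $\dot F_\zeta(\dot y\rs\alpha)=0$. This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For $(1)\Rightarrow(2)$, apply Theorem~\ref{main} with $\lambda:=2^\kappa$. Distributivity and the $\kappa^+$-cc imply that $\PP$ preserves cofinalities, as well as $2^\nu$ for $\nu<\kappa$. For $\nu\ge\kappa$, there are at most $(\lambda^\kappa)^\nu=2^\nu$ nice names for subsets of $\nu$.

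$(2)\Rightarrow(3)$ is trivial. If (3) holds, then $\kappa^{<\kappa}=\kappa$ in the extension, by Lemma~\ref{necessity}. As $\kappa^+$ is preserved, the same is true in $V$.
\end{proof}

We now show that a slightly longer iteration destroys $\diamondsuit^*$. Recall that $\diamondsuit^*_S$, for $S\s\omega_1$, asserts the existence of countable sets $\mathcal A_\alpha$, for $\alpha\in S$, such that every $z\in2^{\omega_1}$ satisfies $z\rs\alpha\in\mathcal A_\alpha$ for all but nonstationarily many $\alpha\in S$. It follows from $\dl^*_S(\Pi^1_2)$ \cite[\S1]{FMR}.

\begin{thm}\label{nostar}
If $\kappa=\omega_1$ and $\lambda=(2^{\omega_1})^+$, then in $V[G]$, $\diamondsuit^*_S$ fails for every stationary $S\s\omega_1$.
\end{thm}
\begin{proof}
For each $\xi<\lambda$, there are fewer than $\lambda$ nice $\PP_\xi$-names for subtrees of $\kappa^{<\kappa}$. To each of them, attach a nice $\PP$-name that is forced to be a cofinal branch if there is one. A closure point $\zeta<\lambda$ of cofinality $\kappa^+$ for this operation satisfies:
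\begin{enumerate}
\item[$(\dagger)$] it is forced that every subtree of $\kappa^{<\kappa}$ in $V[\dot G_\zeta]$ which has a cofinal branch in $V[\dot G]$ has one in $V[\dot G_\zeta]$.
\end{enumerate}
Suppose that $\vec{\mathcal A}$ witnesses $\diamondsuit^*_S$ in $V[G]$, with $S$ stationary and $\mathcal A_\alpha\s2^\alpha$. Fix $\zeta$ satisfying $(\dagger)$ with $S,\vec{\mathcal A}\in V[G_\zeta]$, and fix $\PP_\zeta$-names for them. Let $\dot z$ be forced to lie in $2^\kappa\setminus V[\dot G_\zeta]$; any later colouring stage provides such a name. Fix a name $\dot C$ for a club and $p\in G$ forcing that $\dot z\rs\beta\in\dot{\mathcal A}_\beta$ for all $\beta\in\dot C\cap\dot S$.

Take $M$ and $r$ from Lemma~\ref{model}, with $p$ and these names in $M$, and put $\alpha:=\alpha_M$. We may assume that $r$ forces $\alpha\in\dot S$ and decides $\dot{\mathcal A}_\alpha$. Let $Z$ be the countable set consisting of the members of $\mathcal A_\alpha$ and of all nodes in $\alpha^\alpha$ coloured by $r$.

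Let $\bar M$ be the transitive collapse of the countable model $M$, and identify filters with their images under the collapse. Put $g_0:=G_\zeta\cap M$ and $K_0:=\alpha^\alpha\cap\bar M[g_0]$, so that $K_0=\{u\rs\alpha\mid u\in M[G_\zeta]\cap\kappa^\kappa\}$.

\begin{claim}
In $V$, there is an $M$-generic filter $h\s\PP\cap M$ with $p\in h$, $h\cap\PP_\zeta=g_0$ and $K(h)\cap Z\s K_0$.
\end{claim}
\begin{proof}
Force over the countable model $\bar M[g_0]$ with the quotient poset, below $p$. Let $t\in Z\setminus K_0$, and let $\dot u$ be a name for an element of $\alpha^\alpha$. Densely many conditions force $\dot u(\beta)\neq t(\beta)$ for some particular $\beta$, since otherwise $t$ would be definable in $\bar M[g_0]$ from a condition. Meet these countably many dense sets, along with those in $\bar M[g_0]$.
\end{proof}

For a colouring stage $\sigma\in M\cap\zeta$, let $\preceq_\sigma$ be the reflexive transitive closure of the projection of the collapsed tree $T_\sigma$, as computed in $\bar M[h]$. For $t\in K(h)$, let
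$$w_\sigma(t):=1\text{ iff }s\preceq_\sigma t\text{ for some }s\in K_0\text{ with }F_\sigma(s)=1.$$

\begin{claim}
$w_\sigma$ agrees with $F_\sigma$ on $K_0$.
\end{claim}
\begin{proof}
It suffices to show that $F_\sigma(s)\le F_\sigma(t)$ whenever $s\preceq_\sigma t$ and $s,t\in K_0$. The existence of a chain of a given finite length from $s$ to $t$ amounts to the existence of a cofinal branch through a tree in $\bar M[g_0]$. By $(\dagger)$, applied in $\bar M$, there is such a chain, with witnesses, in $\bar M[g_0]$. That is, there are $u_0,\ldots,u_n\in M[G_\zeta]$ with $u_0\rs\alpha=s$, $u_n\rs\alpha=t$ and $(u_k,u_{k+1})\in\pr[T_\sigma]$ for all $k<n$. By (B2) and elementarity, $M[G]$ contains a club of $\beta$ on which $F_\sigma(u_k\rs\beta)\le F_\sigma(u_{k+1}\rs\beta)$ for all $k<n$. This club contains $\alpha$.
\end{proof}

For colouring stages $\sigma\in M\setminus\zeta$, let $w_\sigma$ be constantly $0$. The family of all $w_\sigma$ lies in $V$. Clause~(a) of Lemma~\ref{cap} holds because $w_\sigma$ is $\preceq_\sigma$-monotone for $\sigma<\zeta$. Clause~(b) follows from the two claims, since $r(\sigma)\s F_\sigma$. The resulting $q\le p$ forces that $\alpha\in\dot C\cap\dot S$ and $\dot z\rs\alpha=\dot z^h$. As $q\le r$, we get $\dot z^h\in\mathcal A_\alpha\s Z$, and hence $\dot z^h\in K_0$. This contradicts the choice of $\dot z$.
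\end{proof}

\begin{proof}[Proof of Theorem~C]
Start with $\gch$ and apply Theorems \ref{main} and \ref{nostar} with $\kappa=\omega_1$ and $\lambda=\omega_3$. Then collapse $\omega_3$ to $\omega_2$ with conditions of size $\aleph_1$. This restores $\gch$. It adds no subsets of $\omega_1$, so it preserves both conclusions.
\end{proof}

\section{The ideal of non-universal sets}

We first turn Baire measurable reductions into local ones.

\begin{lemma}\label{lift}
Suppose $\kappa^{<\kappa}=\kappa$, $2\le\theta\le\kappa$, and $f:\theta^\kappa\to\kappa^\kappa$ is Baire measurable. There are a map $x\mapsto x^*$ on $\theta^\kappa$ and a function $F:\theta^{<\kappa}\to\kappa$ such that, for every $x$, $x^*$ agrees with $x$ on a club, and $f(x^*)(\alpha)=F(x\rs(\alpha+1))$ for all $\alpha<\kappa$.
\end{lemma}
\begin{proof}
Fix dense open sets $D_\alpha$, for $\alpha<\kappa$, such that $f$ is continuous on $H:=\bigcap_\alpha D_\alpha$. We define $t_s\in\theta^{<\kappa}$ by recursion on the length of $s\in\theta^{<\kappa}$. Let $t_\emptyset:=\emptyset$, and take unions at limits. If $s$ has length $\alpha+1$, choose $t_s$ extending $t_{s\rs\alpha}\conc\langle s(\alpha)\rangle$ such that $[t_s]\s D_\alpha$ and $z\mapsto f(z)(\alpha)$ is constant on $[t_s]\cap H$. Call this constant value $F(s)$.

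Let $x^*:=\bigcup_\alpha t_{x\rs\alpha}$. Then $x^*\in H$, which gives the equation. The length of $t_{x\rs\alpha}$ is a normal function of $\alpha$, and $x^*(\alpha)=x(\alpha)$ at each of its fixed points.
\end{proof}

\begin{lemma}\label{local}
Suppose that every analytic quasi-order over $\kappa^\kappa$ has a Baire measurable reduction to $\le^S$. Then $\kappa^{<\kappa}=\kappa$, and every analytic quasi-order has a local reduction to $\le^S$.
\end{lemma}
\begin{proof}
The set $S$ must be stationary, so $\kappa^{<\kappa}=\kappa$ by Lemma~\ref{necessity}. Fix an injection $\pi:\kappa^{<\kappa}\to\kappa$, and let $\hat x(\alpha):=\pi(x\rs\alpha)$. Say that $z$ \emph{codes} $x$ iff $z$ agrees with $\hat x$ on a club. Each $z$ codes at most one $x$.

Given an analytic quasi-order $Q$, let $z\mathrel{Q'}z'$ iff either $z=z'$, or $z,z'$ code some $x,x'$ with $x\mathrel Qx'$. This is an analytic quasi-order. Let $f$ be a Baire measurable reduction of $Q'$ to $\le^S$, and apply Lemma~\ref{lift} to it. As $(\hat x)^*$ codes $x$, the map $x\mapsto f((\hat x)^*)$ reduces $Q$ to $\le^S$. Its value at $\alpha$ is $F(\hat x\rs(\alpha+1))$, which depends only on $x\rs\alpha$.
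\end{proof}

The next proof combines Lemma~\ref{necessity} with the diagonal argument behind Fact~\ref{kunen}.

\begin{prop}\label{normal}
Suppose that every analytic quasi-order over $\kappa^\kappa$ has a Baire measurable reduction to $\le^S$. Let $\langle S_j\mid j<\kappa\rangle$ be subsets of $S$ whose diagonal union covers $S$ up to a nonstationary set. Then some $S_j$ is universal.
\end{prop}
\begin{proof}
Suppose not. For each $j$, fix an analytic quasi-order $Q_j$ with no $1$-Lipschitz reduction to $\s^{S_j}$. Fix a bijective pairing function $\langle\cdot,\cdot\rangle$ on $\kappa$, and use it to code triples as well.

Let $R$ be the disjoint sum of an antichain $\{b_\gamma\mid\gamma<\kappa\}$ and, for each $i=\langle\varepsilon,j\rangle$, a copy $\{(i,x)\mid x\in\kappa^\kappa\}$ of $Q_j$. For each $\kappa$-sequence $\vec u$ of points of $R$, add a new point $a_{\vec u}$ below all of its terms and a new point $c_{\vec u}$ above all of them. Let $R^\dagger$ be the quasi-order so generated. It agrees with $R$ on the old points, and $a_{\vec u}\mathrel{R^\dagger}c_{\vec v}$ iff some term of $\vec u$ is $R$-below some term of $\vec v$. Using the first entry of a sequence as a tag, we regard $R^\dagger$ as an analytic quasi-order over $\kappa^\kappa$, in which $(i,x)$ is a tag followed by $x$.

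By Lemma~\ref{local}, fix a local reduction $f$ of $R^\dagger$ to $\le^S$. We may then write $f(i,x)(\alpha)=F(i,x\rs\alpha)$. For $\varepsilon<\alpha<\kappa$, let
$$A^\varepsilon_\alpha:=\{\gamma<\alpha\mid f(b_\gamma)(\alpha)\ge f(b_\varepsilon)(\alpha)\}.$$
For $i=\langle\varepsilon,j\rangle$ and $\alpha>\varepsilon$, let $d^i_\alpha:=\{(\beta,\delta)\in\alpha\times\alpha\mid\langle i,\beta,\delta\rangle\in A^\varepsilon_\alpha\}$ if this is a function from $\alpha$ to $\alpha$. Otherwise, let $d^i_\alpha$ be the zero function on $\alpha$. Define $g_i:\kappa^\kappa\to2^\kappa$ by
$$g_i(x)(\alpha):=1\text{ iff }\alpha>\varepsilon\text{ and }F(i,x\rs\alpha)>F(i,d^i_\alpha).$$
Then $g_i$ is local, and $x\mathrel{Q_j}y$ implies $g_i(x)\s^{S_j}g_i(y)$. As $g_i$ is not a reduction, there are $(x_i,y_i)\notin Q_j$ and a club $C_i$ such that
\begin{equation}\label{fail}\tag{$\star$}
g_i(x_i)(\alpha)\le g_i(y_i)(\alpha)\text{ for all }\alpha\in C_i\cap S_j.
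\end{equation}

Let $Z:=\{\langle i,\beta,y_i(\beta)\rangle\mid i,\beta<\kappa\}$. Let $\vec u$ list all $(i,x_i)$ and all $b_\gamma$ with $\gamma\in Z$. Let $\vec v$ list all $(i,y_i)$ and all $b_\gamma$ with $\gamma\notin Z$. Then $a:=a_{\vec u}$ is not below $c:=c_{\vec v}$. So there is a nonzero $\alpha\in S$, closed under the pairing function and lying in the diagonal union of the $S_j$, such that $f(a)(\alpha)>f(c)(\alpha)$ and, for all $i,\gamma<\alpha$:
\begin{itemize}
\item $\alpha\in C_i$ and $y_i[\alpha]\s\alpha$;
\item $f(a)(\alpha)\le f(i,x_i)(\alpha)$ and $f(i,y_i)(\alpha)\le f(c)(\alpha)$;
\item $f(a)(\alpha)\le f(b_\gamma)(\alpha)$ if $\gamma\in Z$, and $f(b_\gamma)(\alpha)\le f(c)(\alpha)$ if $\gamma\notin Z$.
\end{itemize}
Choose $\varepsilon\in Z\cap\alpha$ with $f(b_\varepsilon)(\alpha)$ least, so that $A^\varepsilon_\alpha=Z\cap\alpha$. Choose $j<\alpha$ with $\alpha\in S_j$, and let $i:=\langle\varepsilon,j\rangle<\alpha$. Then $d^i_\alpha=y_i\rs\alpha$. Hence $g_i(y_i)(\alpha)=0$ and $g_i(x_i)(\alpha)=1$, contradicting \eqref{fail}.
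\end{proof}

\begin{proof}[Proof of Theorem~D]
Lipschitz maps are Baire measurable, which gives one direction of the equivalence. For the other, apply Proposition~\ref{normal} with $S_j:=S$ for all $j$.

Nonstationary sets are not universal. A superset of a universal set $S$ is universal, since a reduction may be set to $0$ outside of $S$. Closure of the non-universal sets under finite and diagonal unions now follows from Proposition~\ref{normal}.
\end{proof}

\section{Failures of universality}

The next lemma builds one sequence out of two generic attempts. Arguments of this type were used in \cite[Theorem~56]{FHK} and \cite[\S\S5--6]{Fake} to separate disjoint stationary sets. Here we apply one to a single set.

\begin{defn}
For a regular $\mu<\kappa$, the statement $(*)_\mu$ asserts that $\kappa^{<\kappa}=\kappa$, that $\nu^{<\mu}<\kappa$ for all $\nu<\kappa$, and that the following holds. For every $A\s\kappa$, there are an inner model $W$ of $\zfc$ containing $A$, and an $X\in V$ which is $\add(\kappa,1)$-generic over $W$, such that every subset of $E_\mu$ that is stationary in $W[X]$ is stationary in $V$.
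\end{defn}

\begin{lemma}\label{rigid}
Assume $(*)_\mu$. Let $2\le\theta\le\kappa$, $F:\theta^{<\kappa}\to\kappa$, and $f(x)(\alpha):=F(x\rs(\alpha+1))$. Suppose that $x=^\theta_{E_\mu}y$ implies $f(x)=^\kappa_{E_\mu}f(y)$. Then, given $x_0,x_1\in\theta^\kappa$, for all but nonstationarily many $\alpha\in E_\mu$ there is $t\in\theta^\alpha$ such that
$$F(t\conc\langle x_e(\alpha)\rangle)=f(x_e)(\alpha)\text{ for both }e<2.$$
\end{lemma}
\begin{proof}
Take $W$ and $X$ for a set that codes $F$, $x_0$, $x_1$ and an enumeration of $H_\kappa$. In $W$, let $\mathbb C_e$ consist of the pairs $(t,c)$ such that $t\in\theta^{<\kappa}$, $c\s\dom(t)$ is closed in $\kappa$, and $t$ agrees with $x_e$ on $c\cap E_\mu$. Let $(t',c')\le(t,c)$ iff $t\s t'$ and $c'\cap\dom(t)=c$. Let $\dot z$ name the union of the first coordinates of the generic filter.

\begin{claim}
In $W$, there is a $\mathbb C_e$-name $\dot D_e$ for a club such that it is forced that $F(\dot z\rs(\alpha+1))=f(x_e)(\alpha)$ for all $\alpha\in\dot D_e\cap E_\mu$.
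\end{claim}
\begin{proof}
The poset $\mathbb C_e$ is separative, atomless, $({<}\kappa)$-closed and of size $\kappa$. So, below any condition, it is equivalent to $\add(\kappa,1)$ (see \cite[\S14]{Cum}). Thus every condition belongs to a $W$-generic filter $K$ with $W[K]=W[X]$. The generic $z$ satisfies $z=^\theta_{E_\mu}x_e$. Hence $\{\alpha\in E_\mu\mid F(z\rs(\alpha+1))\neq f(x_e)(\alpha)\}$ is nonstationary in $V$, and therefore in $W[K]$. So densely many conditions force this set to be nonstationary.
\end{proof}

Work in $W$. Fix a continuous $\in$-chain $\langle M_i\mid i<\kappa\rangle$ of elementary submodels of a large $H_\chi$, each of size $<\kappa$ and containing the objects above, with ${}^{<\mu}M_i\s M_{i+1}$. Let $\alpha\in E_\mu$ be any point of the club $\{\alpha\mid M_\alpha\cap\kappa=\alpha\}$. Then $M_\alpha$ is closed under sequences of length $<\mu$. Fix $\langle\alpha_i\mid i<\mu\rangle$ cofinal in $\alpha$.

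We build descending sequences of conditions $(t_i,c^e_i)\in\mathbb C_e\cap M_\alpha$, for $i<\mu$ and $e<2$, with common first coordinates. We start with the empty conditions.

$\br$ At step $i+1$, extend the condition in $\mathbb C_0$, inside $M_\alpha$, so that its closed set gains a point above $\alpha_i$ and it forces a particular ordinal above $\alpha_i$ into $\dot D_0$. Copy its new first coordinate to the condition in $\mathbb C_1$. Then do the same with the roles of $0$ and $1$ exchanged.

$\br$ At a limit $i<\mu$, take unions, and let $\delta$ be the length of the resulting sequence. As $\cf(\delta)<\mu$, we may append $0$ to the sequence and add $\delta$ to both closed sets. The result lies in $M_\alpha$, by closure.

Let $t:=\bigcup_{i<\mu}t_i\in\theta^\alpha$. For each $e<2$, the pair $(t\conc\langle x_e(\alpha)\rangle,\bigcup_{i<\mu}c^e_i\cup\{\alpha\})$ is a condition in $\mathbb C_e$ that forces $\alpha\in\dot D_e$. So $t$ is as required.
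\end{proof}

\begin{cor}\label{bad}
Assume $(*)_\mu$.
\begin{enumerate}[(1)]
\item $E_\mu$ is not universal.
\item For $3\le\theta\le\kappa$, there is no Baire measurable reduction of $=^\theta_{E_\mu}$ to $=^2_{E_\mu}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Otherwise, Lemma~\ref{local} gives a local reduction $f$ of $=^\kappa_{E_\mu}$ to $\le^{E_\mu}$. Then Lemma~\ref{rigid} applies with an $F$ that ignores the last entry of its argument. It follows that $f(x_0)=^\kappa_{E_\mu}f(x_1)$ for all $x_0,x_1$, which is absurd.

(2) Otherwise, Lemma~\ref{lift} gives a reduction $f:\theta^\kappa\to2^\kappa$ of the form considered in Lemma~\ref{rigid}. Thus, given $x,y\in\theta^\kappa$, for all but nonstationarily many $\alpha\in E_\mu$,
$$x(\alpha)=y(\alpha)\implies f(x)(\alpha)=f(y)(\alpha).$$
For $i<3$, let $\bar\imath$ be the constant function with value $i$. As $f$ is two-valued, there are $i<j<3$ and a stationary $S\s E_\mu$ on which $f(\bar\imath)$ and $f(\bar\jmath)$ agree. Let $y$ take the value $j$ on $S$ and $i$ elsewhere. Modulo a nonstationary set, $f(y)$ agrees with $f(\bar\jmath)$ on $S$, and with $f(\bar\imath)$ on $E_\mu\setminus S$. So $f(y)=^2_{E_\mu}f(\bar\imath)$, although $y$ and $\bar\imath$ differ on $S$. This is a contradiction.
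\end{proof}

\begin{proof}[Proof of Theorem~E(2)]
In the extension, any subset of $\kappa$ is added by an initial segment of $\add(\kappa,\kappa^+)$. Let $W$ be the corresponding intermediate model, and let $X$ be the next Cohen set. The remaining forcing is $({<}\kappa)$-closed, so it preserves stationary subsets of $\kappa$. Thus $(*)_\mu$ holds, and Corollary~\ref{bad}(2) applies.
\end{proof}

For Theorem~E(1), we use a model of D\v zamonja and Hamkins, whose work extends that of Woodin and Hauser. Let $\reg(\kappa)$ be the set of regular cardinals below $\kappa$. Given $\vec A=\langle A_\alpha\mid\alpha<\kappa\rangle$ with $A_\alpha\s\alpha$, the \emph{diamond killing poset} $\mathbb Q_{\vec A}$ consists of the pairs $(s,c)$ such that $c$ is a closed bounded subset of $\kappa$, $s\s\sup(c)$, and $s\cap\alpha\neq A_\alpha$ for all inaccessible $\alpha\in c$. It is ordered by end-extension. For each $\mu<\kappa$, the conditions with $\sup(c)>\mu$ form a dense open $({\le}\mu)$-closed set.

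\begin{fact}[D\v zamonja--Hamkins, {\cite[Main Theorem and its proof]{DH}}]\label{dh}
If $\gch$ holds and $\kappa$ is strongly unfoldable, then in some forcing extension $\kappa$ is strongly unfoldable and $\diamondsuit_{\reg(\kappa)}$ fails. The extension is obtained by a preparatory forcing, followed by a $\kappa^+$-cc iteration, with supports of size $<\kappa$, of $\kappa^+$ many diamond killing posets.\footnote{Each sequence is killed $\kappa^+$ many times. It is immaterial below whether the repeated copies are grouped into $({<}\kappa)$-support products.}
\end{fact}

\begin{proof}[Proof of Theorem~E(1)]
Work in the model of Fact~\ref{dh}. We first verify $(*)_\mu$ for every regular $\mu<\kappa$. The arithmetic requirements hold because $\kappa$ is inaccessible. By the chain condition, any $A\s\kappa$ belongs to the extension $W$ by a proper initial segment of the iteration. The next poset $\mathbb Q_{\vec A}$ embeds densely in $\add(\kappa,1)*\dot{\mathbb D}$. Here the first step adds a set $X$, and $\mathbb D$ shoots a club avoiding the inaccessible $\alpha$ with $X\cap\alpha=A_\alpha$.

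Over $W[X]$, the remaining forcing is a $({<}\kappa)$-support iteration of posets with dense open $({\le}\mu)$-closed subsets. So it is $(\mu+1)$-strategically closed, and therefore preserves the stationarity of any $B\s E_\mu$. To see the latter, take a condition and a name for a club. Choose an elementary submodel $M$ containing them and the strategy, closed under sequences of length $<\mu$, with $M\cap\kappa\in B$. Playing $\mu$ rounds inside $M$ gives an extension that forces $M\cap\kappa$ into the club. This proves $(*)_\mu$.

Now suppose that every analytic quasi-order has a Baire measurable reduction to some fixed $\le^S$. By Theorem~D, $S$ is universal, and hence so is $\kappa$. Up to a nonstationary set, $\kappa$ is the union of $\reg(\kappa)$ and the diagonal union of the sets $E_\mu$. The set $\reg(\kappa)$ is not universal, by Lemma~\ref{necessity}. No $E_\mu$ is universal, by Corollary~\ref{bad}(1). This contradicts the normality assertion of Theorem~D.
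\end{proof}

\section{Concluding remarks}

\begin{remark}
Shelah \cite{Sh} proved that $2^\nu=\nu^+$ implies $\diamondsuit_{\nu^+}$ for every uncountable $\nu$. So, for a successor cardinal $\kappa>\omega_1$, Theorem~B gives a version of Theorem~A that requires no forcing: inclusion modulo some analytic normal ideal over $\kappa$ is Lipschitz complete for analytic quasi-orders iff $\kappa^{<\kappa}=\kappa$.
\end{remark}

\begin{remark}
A reduction of $\le^S$ to $\s^S$ also reduces $=^\kappa_S$ to $=^2_S$. Hence Theorem~E(2) shows that the conclusion of \cite[Theorem~A]{FMR} does not follow from $\gch$, even when the two stationary sets there are both $E_\omega$.
\end{remark}

\begin{remark}
Theorems A and B are exact, but we have not found a guessing principle equivalent to the universality of a given stationary set $S$. The principle $\diamondsuit_S$ is necessary by Theorem~B, and it is not sufficient by \cite[Remark~4.2]{FMR}. The principle $\dl^*_S(\Pi^1_2)$ is sufficient by \cite[Theorem~C]{FMR}. By our Theorem~C, it is not necessary, even on a stationary subset of $S$.
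\end{remark}

\begin{question}
Is there a guessing principle, stated without reference to quasi-orders, that holds at $S$ iff $S$ is universal?
\end{question}

\end{document}
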